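# Counting curves and abelian varieties with good reduction outside S

Claude

*Autonomous unpublished manuscript*

## Abstract

Using Vojta's truncated height inequality and a relative Arakelov inequality, we bound the number of curves of genus $g$, and of principally polarized abelian varieties of dimension $g$, with good reduction outside a finite set of primes $S$. Up to twist, these numbers are $O_\epsilon(e^{\epsilon|S|})$, whichever primes $S$ contains. We then sum over twists to obtain an asymptotic for elliptic curves over $\mathbb Q$, and show that the number of elliptic curves of a given prime conductor is bounded.

# 1. Introduction

Section 1.1 describes the problem and Section 1.2 states our theorems. Section 1.3 sketches the proof, and Section 1.4 gives the plan of the paper.

## 1.1. Motivation and setup

### Motivation

Shafarevich conjectured, and Faltings [Fal] proved, that only finitely many curves of genus $g\ge2$ over a given number field have good reduction outside a given finite set $S$. Over complex function fields, the corresponding number is bounded in terms of the *cardinality* of $S$ [Cap]. The uniform Shafarevich problem asks for such a bound over number fields. To our knowledge none has been given, even for elliptic curves over $\mathbb Q$ with one bad prime.

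### Setup

Throughout, $S$ is a finite set of rational primes. A number field is *$(d,S)$-admissible* if it has degree at most $d$ and is unramified outside $S$. A *twist class* is an isomorphism class over $\overline{\mathbb Q}$.

Let $A_g(d,S)$ be the number of twist classes of principally polarized abelian varieties of dimension $g$ that have a model, over some $(d,S)$-admissible field, with good reduction at every finite place not above $S$. For $g\geq2$, define $M_g(d,S)$ in the same way for smooth projective curves of genus $g$.

For a variety $X$ over $\overline{\mathbb Q}$, choose a number field $K$ and a separated model $\mathcal X$ of finite type over $\mathcal O_K$. Let $X(d,S)$ be the set of $P\in X(\overline{\mathbb Q})$ such that $F=K(P)$ is $(d,S)$-admissible and $P\in\mathcal X(\mathcal O_F[1/S])$.

Implied constants never depend on $S$.

## 1.2. Results

Our counting theorems rest on Vojta's truncated height inequality, in the form released by OpenAI in December 2026 [Ope] and stated as Theorem 3.1.1 below. That work comes with a Lean formalization, but it has not been refereed and is still being examined (see [Bar, §1.6]). We have not checked it. A reader who regards the inequality as a conjecture should read the four statements below as conditional on it.

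### Main results

**Theorem 1.2.1.** *Let $g,d\ge1$ and $\epsilon>0$. There is a constant $C=C(g,d,\epsilon)$ such that, for every $S$,*
$$A_g(d,S)\le Ce^{\epsilon|S|},\qquad\text{and, if } g\ge2,\qquad M_g(d,S)\le Ce^{\epsilon|S|}.$$

**Corollary 1.2.2.** *Let $K$ be a number field and $\Sigma$ a finite set of finite places of $K$. The curves of genus $g\ge 2$ over $K$ with good reduction outside $\Sigma$ lie in $O_{g,K,\epsilon}(e^{\epsilon|\Sigma|})$ twist classes. The same holds for principally polarized abelian varieties of dimension $g\ge1$.*

Both statements follow from a theorem on Shimura varieties.

**Theorem 1.2.3.** *Let $X$ be a connected Shimura variety of neat level, with any choice of model. For all $d\geq1$ and $\epsilon>0$,*
$$\#X(d,S)\ll_{\mathcal X,d,\epsilon}e^{\epsilon|S|}.$$

### Results over the rationals

Let $E(S)$ be the number of $\mathbb Q$-isomorphism classes of elliptic curves over $\mathbb Q$ with good reduction outside $S$. Let $\omega(N)$ be the number of prime divisors of $N$.

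**Theorem 1.2.4.** *For $S\supseteq\{2,3\}$ and $\epsilon>0$,*
$$E(S)=2\cdot6^{|S|}+2\cdot4^{|S|}+O_\epsilon\big((2+\epsilon)^{|S|}\big).$$
*Consequently there are $O(6^{\omega(N)})$ elliptic curves over $\mathbb Q$ of conductor $N$. In particular, the number with prime conductor $p$ is bounded independently of $p$.*

## 1.3. Our approach

The proof has five steps.

1. To a point $P$ we attach its set $T(P)\subseteq S$ of bad primes. The logarithm of their product is at most a constant times the height of $P$, plus a constant.
2. We prove an Arakelov inequality for families of subvarieties of $X$ with dense monodromy. It bounds the log canonical class of a subvariety of $X^k$ from below, with a constant independent of $k$.
3. We apply Vojta's inequality to subvarieties of $X^k$. A prime that is bad for several of $P_1,\dots,P_k$ is charged only once. So the *sum* of their heights is controlled by the *union* of the sets $T(P_i)$, unless some $P_i$ lies on one of boundedly many smaller Shimura varieties.
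4. We sort $X(d,S)$ into $O(e^{\epsilon|S|})$ classes in which that union is small. For large $k$, step 3 confines each class to smaller Shimura varieties, and we induct on the dimension.
5. For elliptic curves over $\mathbb Q$, we count the twists in each twist class.

The new ingredients are in steps 2, 3 and 4.

## 1.4. Contents

Section 2 reviews earlier work, and Section 3 collects the results we quote. We prove Theorem 1.2.3 in Section 4 and deduce the other statements in Section 5.

# 2. Historical background

In this section, we place our results among the known quantitative forms of Shafarevich's conjecture.

## 2.1. Bounds that depend on the primes

Deligne [Del] made Faltings's finiteness theorem for isogeny classes quantitative, and von Känel [vK] gave explicit bounds for hyperelliptic curves. Brumer and Silverman [BS] showed that $O(N^{1/2+\epsilon})$ elliptic curves over $\mathbb Q$ have conductor $N$. Later improvements of the exponent, and the conjectural bound $O(N^\epsilon)$, are surveyed in [PTW, §6]. All these estimates grow with the size of the bad primes. Theorem 1.2.4 gives $N^{O(1/\log\log N)}$.

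## 2.2. Uniform bounds

Evertse's theorem on the unit equation [Eve] gives a bound exponential in $|S|$ for elliptic curves with full rational $2$-torsion. In the other direction, Erdős, Stewart and Tijdeman [EST] found sets $S$ for which that equation has $\exp(c\sqrt{|S|/\log|S|})$ solutions. The Legendre family then shows that Theorem 1.2.1 cannot hold with a polynomial in $|S|$.

Over function fields, the uniform Shafarevich theorem is due to Caporaso [Cap], and Heier [Hei] made it effective.

Obtaining uniformity by applying a Diophantine conjecture to powers of a variety is an idea of Caporaso, Harris and Mazur [CHM]. Abramovich [Abr] carried it over to integral points, with $S$ fixed. Recently Jeong, Oh and Park [JOP] applied Vojta's inequality to a blowup of $(\mathbb P^1)^n$ to count elliptic curves of conductor up to a given bound. Like them, we pass to a power of the moduli space and choose tuples that avoid the exceptional set.

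# 3. Technical preliminaries

We recall Vojta's inequality in Section 3.1 and the geometry of Shimura varieties in Section 3.2. Section 3.3 contains two elementary lemmas.

## 3.1. Heights and Vojta's inequality

Heights are absolute and logarithmic. For a finite set of primes $T$ and a number field $F$, put
$$w(T)=\sum_{p\in T}\log p,\qquad \delta(F)=\frac{\log|\operatorname{disc}F|}{[F:\mathbb Q]}.$$

Let $Y$ be a smooth projective variety over a number field $K$, and let $D$ be a reduced divisor on $Y$ with normal crossings, possibly empty. Fix a projective model over $\mathcal O_K[1/\nu]$ for some integer $\nu\geq1$. For $y\notin D$ and $F=K(y)$, put
$$N^{(1)}(D,y)=\frac1{[F:\mathbb Q]}\sum_v\log\#\kappa(v).$$
The sum is over the finite places $v\nmid\nu$ of $F$ at which $y$ reduces into the closure of $D$, and $\kappa(v)$ is the residue field.

**Theorem 3.1.1** (Vojta's inequality). *Let $\Lambda$ be a big line bundle on $Y$, let $r\ge1$, and let $\eta>0$. For all $y\in Y(\overline K)$ with $[K(y):K]\le r$ outside a proper closed subset of $Y$,*
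$$h_{K_Y+D}(y)\le N^{(1)}(D,y)+\delta(K(y))+\eta\, h_\Lambda(y)+O(1).$$

*Proof.* See [Ope, Theorem A], whose statement is reproduced in [JOP, Theorem 2.2]. It was conjectured in [Voj, Conjecture 2.3]. ∎

It is essential for us that the coefficients of $N^{(1)}$ and $\delta$ depend on neither $\dim Y$ nor $r$.

**Lemma 3.1.2.** *If $[F:\mathbb Q]\le r$ and $F$ is unramified outside $T$, then $\delta(F)\le w(T)+O_r(1)$.*

*Proof.* At a place $v$ with ramification index $e$, the different has exponent at most $e-1+\operatorname{ord}_v(e)$. The last term vanishes when the residue characteristic exceeds $r$. ∎

## 3.2. Shimura varieties

A *connected Shimura variety of neat level* is a quotient $X=\Gamma\backslash\mathcal D$. Here $(G,\mathcal D)$ is a connected Shimura datum, $G$ is a simply connected semisimple group over $\mathbb Q$, and $\Gamma\subset G(\mathbb Q)$ is a neat congruence subgroup. We allow $X$ to be a point. These varieties, and the morphisms induced by morphisms of data, are defined over $\overline{\mathbb Q}$.

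Suppose that $\dim X>0$. Let $X^*$ be the Baily–Borel compactification. Let $\overline X\to X^*$ be a smooth projective toroidal compactification whose boundary $\partial$ has simple normal crossings. Both are defined over $\overline{\mathbb Q}$ [Pin]. Put
$$\Omega=\Omega^1_{\overline X}(\log\partial),\qquad\lambda=\det\Omega.$$
Let $\mathfrak g$ be the complexification of the sum of the noncompact simple ideals of $\operatorname{Lie}G_{\mathbb R}$, and let $n=\dim\mathfrak g$.

**Theorem 3.2.1.** *The following statements hold.*

*(a) The line bundle $\lambda$ is the pullback of an ample line bundle on $X^*$.*

*(b) The flat bundle on $X$ attached to the adjoint action on $\mathfrak g$ extends to a vector bundle $\mathcal H$ on $\overline X$, with a logarithmic connection $\nabla$ whose residues are nilpotent. In particular, $c_1(\mathcal H)=0$.*

*(c) The smallest nonzero step of the Hodge filtration is a subbundle of $\mathcal H$ isomorphic to $\Omega$. At each point of $X$, its fibre meets every simple ideal of $\mathfrak g$ nontrivially.*

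*(d) The vector bundle $\Omega$ is nef.*

*Proof.* See Mumford [Mum, §3, especially Proposition 3.4] for (a) and (c), and Harris [Har, §4] for the comparison with Deligne's extension in (b). Part (d) is the Fujita–Kawamata semipositivity theorem [Kaw] applied to (c). ∎

**Theorem 3.2.2.** *There is a countable collection of finite unramified morphisms $\iota\colon X_1\times X_2\to X$ over $\overline{\mathbb Q}$ with the following properties.*

*(a) $X_1$ and $X_2$ are connected Shimura varieties of neat level, and $\dim X_1<\dim X$.*

*(b) Let $U$ be a smooth irreducible complex variety and $\varphi\colon U\to X$ a morphism. If $\varphi(U)$ lies in no subvariety $\iota(X_1\times\{x\})$, then the image of $\pi_1(U)$ in $\Gamma$ is Zariski dense in $G$.*

*Proof.* This is the description of weakly special subvarieties by monodromy, due to André [And] and Moonen [Moo, §§3–4].

Briefly, the generic Mumford–Tate group $H$ of $U$ defines a Shimura subdatum, and the connected monodromy group is normal in $H^{\rm der}$. The simply connected cover of $H^{\rm der}$ therefore splits as $H_1\times H_2$, with $H_1$ covering the monodromy group. The period map is constant in the second factor, and $\dim X_1=\dim X$ only if $H_1=G$. The finite morphism $\iota$ is unramified because $\mathcal D_1\times\mathcal D_2\to\mathcal D$ is an immersion and neat groups act freely. ∎

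We call each $\iota$ a *family*, and the subvarieties $\iota(X_1\times\{x\})$ its *members*. Points are the members of the family with $X_1$ a point and $X_2=X$.

## 3.3. Two elementary lemmas

**Lemma 3.3.1.** *Let $Y$ be a smooth projective complex variety, $\mathcal N$ a nef vector bundle, and $\mathcal G$ a torsion-free sheaf. If there is a generically surjective map $\mathcal N\to\mathcal G$, then $c_1(\mathcal G)$ is pseudo-effective.*

*Proof.* Let $\rho$ be the rank of $\mathcal G$. The image of $\bigwedge^\rho\mathcal N\to\det\mathcal G$ is $\mathcal I\otimes\det\mathcal G$ for a nonzero ideal sheaf $\mathcal I$. On a smooth blowup where $\mathcal I$ becomes invertible, the image is a line bundle quotient of a nef bundle, so it is nef. The pullback of $\det\mathcal G$ is therefore nef plus effective. Now push forward to $Y$. ∎

**Lemma 3.3.2.** *Let $M\ge1$ be an integer. One can assign to each $T\subseteq S$ a set $T^*$ with*
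$$T\subseteq T^*\subseteq S,\qquad w(T^*)\le2M\,w(T),$$
*so that at most $(|S|+1)2^{\lceil|S|/M\rceil}$ distinct sets $T^*$ occur.*

*Proof.* List $S$ in increasing order and cut it into consecutive blocks of length $M$, the last possibly shorter. Put $\varnothing^*=\varnothing$. For $T\ne\varnothing$, let $T^*$ consist of the primes $p\le\max T$ whose block meets $T$. This set is determined by $\max T$ and a set of blocks, which gives the count.

Choose elements $t_1<\dots<t_u=\max T$ of $T$, one from each block that meets $T$. For $j<u$, the block of $t_j$ contributes at most $M\log t_{j+1}$ to $w(T^*)$. The block of $t_u$ contributes at most $M\log t_u$. The total is at most $2Mw(T)$. ∎

# 4. Counting integral points on Shimura varieties

In this section, we prove Theorem 1.2.3. After fixing notation, we prove the Arakelov inequality in Section 4.2 and the height inequality for tuples in Section 4.3. The count is completed in Section 4.4.

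## 4.1. Establishing notation

Any two models of $X$ become isomorphic after we enlarge the base field and invert an integer. A change of model therefore multiplies $d$ by a bounded factor and adds a fixed set of primes to $S$. So it is enough to prove Theorem 1.2.3 for one convenient model.

Assume $\dim X>0$. Choose $a\geq1$ such that $\lambda^{\otimes a}$ gives an embedding $X^*\subset\mathbb P^m_K$, and let $h$ be the Weil height on $\mathbb P^m$. Choose forms $R_1,\dots,R_u$ over $\mathcal O_K$ that cut out $X^*\setminus X$ in $X^*$. Let $\mathcal X$ be the complement of their common zero locus in the closure of $X^*$ in $\mathbb P^m_{\mathcal O_K}$.

For $P\in X(\overline{\mathbb Q})$, call $[K(P):\mathbb Q]$ its *degree*. Let $T(P)$ be the set of primes $p$ such that either $p$ ramifies in $K(P)$, or $P$ fails to be integral on $\mathcal X$ at some place above $p$. Then $X(d,S)$ is the set of points of degree at most $d$ with $T(P)\subseteq S$.

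**Lemma 4.1.1.** *There is a constant $A_1=A_1(\mathcal X,d)$ such that every $P$ of degree at most $d$ satisfies*
$$w(T(P))\le A_1\,(h(P)+1).$$

*Proof.* Let $F=K(P)$. Some combination $\alpha$ of the affine coordinates of $P$ and a fixed generator of $K$, with integer coefficients bounded in terms of $d$, generates $F$. Then $h(\alpha)\ll h(P)+1$. Every ramified prime divides the discriminant of the minimal polynomial of $\alpha$ over $\mathbb Z$. So the ramified primes contribute $O(h(P)+1)$.

For the other primes, choose $R=R_j$ with $R(P)\ne0$. With absolute values extending the usual ones on $\mathbb Q$, the product formula gives
$$\sum_v\frac{[F_v:\mathbb Q_v]}{[F:\mathbb Q]}\log\frac{\|P\|_v^{\deg R}}{|R(P)|_v}=\deg R\cdot h(P),$$
where $\|P\|_v$ is the largest absolute value of a coordinate. The archimedean terms are bounded below, and the others are nonnegative. A place above $p$ at which $P$ is not integral contributes at least $(\log p)/d$. ∎

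## 4.2. A relative Arakelov inequality

In this section, we work over $\mathbb C$ and do not use Theorem 3.1.1. The proof differentiates a Hodge subbundle repeatedly, as in the Arakelov inequalities over curves of Viehweg and Zuo [VZ]. We differentiate only along the fibres of a morphism, and obtain a statement on its total space.

**Proposition 4.2.1.** *Let $Y$ and $B$ be smooth projective varieties with simple normal crossings divisors $D$ and $\Delta$. Let $f\colon Y\to B$ be surjective with $f^{-1}(\Delta)\subseteq D$, and let $\varphi\colon Y\to\overline X$ satisfy $\varphi^{-1}(\partial)\subseteq D$. Assume the following.*

*(i) The morphism $(f,\varphi)$ is generically finite onto its image.*

*(ii) For the component $U$ of a fibre of $Y\setminus D\to B$ through a very general point, the image of $\pi_1(U)$ is Zariski dense in $G$.*

*Then the following class is pseudo-effective:*
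$$n^2\big(K_Y+D-f^*(K_B+\Delta)\big)-\varphi^*\lambda.$$

*Proof.* Let $\mathcal Q$ be the quotient of $\Omega^1_Y(\log D)$ by the saturation of $f^*\Omega^1_B(\log\Delta)$. It is torsion-free of rank $r=\dim Y-\dim B$, and $r\ge1$ by (ii). Put $L=\det\mathcal Q$. Saturation increases the determinant by an effective divisor, so $K_Y+D-f^*(K_B+\Delta)-L$ is effective. It is therefore enough to prove that $n^2L-\varphi^*\lambda$ is pseudo-effective.

*Vector fields along the fibres.* By (i), the natural map $\varphi^*\Omega\to\mathcal Q$ is generically surjective. Hence $L$ is pseudo-effective, by Theorem 3.2.1(d) and Lemma 3.3.1.

Let $\mathcal T=\mathcal Q^\vee$, the sheaf of logarithmic vector fields tangent to the fibres of $f$. Let $\mathcal N=\bigwedge^{r-1}\varphi^*\Omega$, which is nef. The pairing $\bigwedge^{r-1}\mathcal Q\otimes\mathcal Q\to L$ gives a generically surjective map
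$$\mathcal N\otimes L^{-1}\longrightarrow\mathcal T.\tag{4.2.2}$$

*A filtration.* Put $\mathcal F_{-1}=0$ and $\mathcal F_0=\varphi^*\Omega\subset\varphi^*\mathcal H$. Let $\mathcal F_{t+1}$ be the saturation of the subsheaf generated by $\mathcal F_t$ and the sections $\nabla_\xi s$, where $\xi$ and $s$ are local sections of $\mathcal T$ and $\mathcal F_t$. The ranks increase strictly until the sequence stabilizes, say at $\mathcal F_\tau$, with $\tau<n$.

We claim that $\mathcal F_\tau=\varphi^*\mathcal H$. On a dense open subset $U'$ of a very general $U$, the sheaf $\mathcal F_\tau$ restricts to a subbundle stable under $\nabla$. Since $\pi_1(U')\to\pi_1(U)$ is surjective, (ii) shows that its fibre is a $G_{\mathbb C}$-stable subspace of $\mathfrak g$, that is, an ideal. By Theorem 3.2.1(c), this ideal meets every simple ideal nontrivially, so it is all of $\mathfrak g$. Thus $\mathcal F_\tau$ is saturated of full rank, which proves the claim.

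*The graded pieces.* Let $\mathcal G_t=\mathcal F_t/\mathcal F_{t-1}$, a torsion-free sheaf of rank $\rho_t$. By the Leibniz rule, $\xi\otimes s\mapsto\nabla_\xi s$ defines an $\mathcal O_Y$-linear map $\mathcal T\otimes\mathcal G_t\to\mathcal G_{t+1}$. It is generically surjective by construction. Composing these maps with (4.2.2) gives generically surjective maps
$$\varphi^*\Omega\otimes\mathcal N^{\otimes t}\longrightarrow\mathcal G_t\otimes L^{\otimes t}.$$
The source is nef, so $c_1(\mathcal G_t)+t\rho_tL$ is pseudo-effective by Lemma 3.3.1.

Now sum over $1\le t\le\tau$. Since $c_1(\mathcal H)=0$, we have $\sum_{t\ge1}c_1(\mathcal G_t)=-\varphi^*\lambda$. Hence $\big(\sum_t t\rho_t\big)L-\varphi^*\lambda$ is pseudo-effective. As $\sum_t t\rho_t\le n^2$ and $L$ is pseudo-effective, the proposition follows. ∎

## 4.3. A height inequality for tuples

In this section, we combine Proposition 4.2.1 with Vojta's inequality. Put $A=8an^2$. This constant does not depend on $k$ below.

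**Proposition 4.3.1.** *Let $k,d\ge1$. There are constants $C$ and $c$, a finite set $\mathcal J$ of families, and subsets*
$$Z(P_1,\dots,P_{i-1})\subset X\qquad\big(1\le i\le k,\ \ P_j\in X(\overline{\mathbb Q})\big)$$
*with the following properties.*

*(a) Each $Z(P_1,\dots,P_{i-1})$ is a union of at most $c$ members of families in $\mathcal J$.*

*(b) If $P_1,\dots,P_k$ have degree at most $d$, and $P_i\notin Z(P_1,\dots,P_{i-1})$ for every $i$, then*
$$\sum_{i=1}^kh(P_i)\le A\cdot w\big(T(P_1)\cup\dots\cup T(P_k)\big)+C.\tag{4.3.2}$$

*Proof.* Call a subset of $X^k$ *good* if there are data satisfying (a) for which (b) holds for all tuples in that subset. A finite union of good subsets is good: take unions of the sets $\mathcal J$ and $Z$, add the constants $c$, and take the largest $C$. By Noetherian induction, it suffices to show that every irreducible closed $W\subseteq X^k$ over $\overline{\mathbb Q}$ has a good dense open subset.

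Let $\overline W_i\subseteq\overline X^{\,i}$ be the closure of the projection of $W$ to the first $i$ factors. By resolution of singularities, we can choose successively smooth projective birational models $Y_i\to\overline W_i$ such that:

- $Y_0$ is a point, and the projections lift to morphisms $f_i\colon Y_i\to Y_{i-1}$;
- the reduced preimage $D_i\subset Y_i$ of $\overline X^{\,i}\setminus X^i$ is a simple normal crossings divisor.

Let $\varphi_i\colon Y_i\to\overline X$ be the $i$th coordinate. Then $f_i^{-1}(D_{i-1})$ and $\varphi_i^{-1}(\partial)$ lie in $D_i$, and $(f_i,\varphi_i)$ is birational onto its image.

Let $Y_i\to B_i\to Y_{i-1}$ be the Stein factorization of $f_i$. For $b$ in a dense open subset $B_i^\circ\subseteq B_i$, the fibre $U_b$ of $Y_i\setminus D_i$ is smooth and irreducible. For each family $\iota$, put
$$B_i^\iota=\{b\in B_i^\circ:\varphi_i(U_b)\text{ lies in a member of }\iota\}.$$
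By Chevalley's theorem, this set is constructible and defined over $\overline{\mathbb Q}$. There are two cases.

*Case 1: some $B_i^\iota$ is dense.* Then it contains a dense open subset of $B_i$.

Suppose that $(P_1,\dots,P_{i-1})$ lies in the open set over which $Y_{i-1}\to\overline W_{i-1}$ is an isomorphism. Since $B_i\to Y_{i-1}$ is finite, boundedly many $b\in B_i^\iota$ lie above this tuple. For each of them, choose a member of $\iota$ containing $\varphi_i(U_b)$. Let $Z(P_1,\dots,P_{i-1})$ be the union of these members, and take all other sets $Z$ to be empty.

Every tuple in a suitable dense open subset of $W$ then has $P_i\in Z(P_1,\dots,P_{i-1})$. That subset is good, since (b) is vacuous on it.

*Case 2: no $B_i^\iota$ is dense.* There are only countably many families, so for each $i$ a very general $b\in B_i(\mathbb C)$ lies in no $B_i^\iota$. By Theorem 3.2.2, Proposition 4.2.1 applies to every pair $(f_i,\varphi_i)$.

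Write $Y=Y_k$ and $D=D_k$, and let $\Lambda$ be the sum of the pullbacks of the $\varphi_i^*\lambda$ to $Y$. Pull the $k$ pseudo-effective classes from Proposition 4.2.1 back to $Y$ and add them. The sum telescopes, so $n^2(K_Y+D)-\Lambda$ is pseudo-effective.

The bundle $\Lambda$ is big, since it is the pullback of an ample bundle under the map $Y\to(X^*)^k$, which is birational onto its image. Hence
$$2n^2(K_Y+D)-\Lambda=\Lambda+2\big(n^2(K_Y+D)-\Lambda\big)$$
is big, and so has an effective multiple. Outside a proper closed subset of $Y$, we obtain
$$h_\Lambda\le2n^2h_{K_Y+D}+O(1).\tag{4.3.3}$$

Fix a number field $K'\supseteq K$ over which $Y$, $D$ and the map to $(X^*)^k$ are defined. Choose a projective model of $Y$ over $\mathcal O_{K'}[1/\nu]$ on which this map extends to a morphism to $(\mathbb P^m)^k$.

Let $(P_1,\dots,P_k)$ be a tuple of points of degree at most $d$, in the open subset of $W$ over which $Y\to\overline W_k$ is an isomorphism. Let $y\in Y$ be its lift, and put $T=\bigcup_iT(P_i)$. The field $K'(y)$ is the compositum of $K'$ and the $K(P_i)$. It has bounded degree, and it is unramified outside $T$ and the primes that ramify in $K'$. By Lemma 3.1.2,
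$$\delta(K'(y))\le w(T)+O(1).$$
If $y$ reduces into the closure of $D$ at a place $v\nmid\nu$, then some $P_i$ reduces into the common zero locus of $R_1,\dots,R_u$. So $v$ lies above a prime of $T$, and
$$N^{(1)}(D,y)\le w(T).$$

Apply Theorem 3.1.1 with $\eta=1/(4n^2)$, and substitute in (4.3.3). For $y$ outside a proper closed subset, this gives
$$h_\Lambda(y)\le4n^2w(T)+\tfrac12h_\Lambda(y)+O(1).$$
Since $a\,h_\Lambda(y)=\sum_ih(P_i)+O(1)$, inequality (4.3.2) holds on a dense open subset of $W$. That subset is good, with all sets $Z$ empty. ∎

## 4.4. Estimates for integral points

We first transfer integral points from a member of a family to the smaller Shimura variety.

**Lemma 4.4.1.** *Let $\iota\colon X_1\times X_2\to X$ be a family, and fix a model of $X_1$. For each $d$ there are an integer $d'$ and a finite set of primes $S_1$ such that, for all $S$ and all $x\in X_2$,*
$$\#\big(X(d,S)\cap\iota(X_1\times\{x\})\big)\le\#X_1(d',S\cup S_1).$$

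*Proof.* After enlarging the base field and inverting a finite set of primes $S_1$, we may extend $\iota$ to a finite unramified morphism of models. We include in $S_1$ the primes that ramify in the enlarged field.

Pull this morphism back along an $(S\cup S_1)$-integral point $P$. We obtain a finite unramified scheme of bounded degree over a ring of $(S\cup S_1)$-integers. Its reduced horizontal components are flat, hence étale. So every preimage of $P$ is integral, of bounded degree, and defined over a field unramified outside $S\cup S_1$.

For each $P$ on the given member, choose a preimage $(Q,x)$. Then $Q\in X_1(d',S\cup S_1)$, and $P\mapsto Q$ is injective because $x$ is fixed. ∎

*Proof of Theorem 1.2.3.* We induct on $\dim X$, the case of a point being trivial. Fix $d$ and $\epsilon$. Choose an integer $M>2(\log2)/\epsilon$, and put
$$k=\lceil4MAA_1\rceil+1.$$
Let $C$, $c$, $\mathcal J$ and the sets $Z$ be given by Proposition 4.3.1 for these $k$ and $d$. None of these choices depends on $S$.

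By Lemma 4.4.1 and the inductive hypothesis, there is a bound $\Theta\ll e^{\epsilon|S|/2}$ such that every set $Z(P_1,\dots,P_{i-1})$ contains at most $\Theta$ points of $X(d,S)$.

By Northcott's theorem, $O(1)$ points of degree at most $d$ have $h(P)\le\max(C,1)$. Discard them. Sort the remaining points of $X(d,S)$ into classes according to the set $T(P)^*$ of Lemma 3.3.2. By our choice of $M$, there are $O(e^{\epsilon|S|/2})$ classes.

We claim that each class has at most $\Theta$ points. Suppose that the class belonging to a set $T^*$ has more. We can then choose $P_1,\dots,P_k$ in this class, one at a time, with $P_i\notin Z(P_1,\dots,P_{i-1})$. Let $h_0$ be the smallest of their heights, so that $h_0>\max(C,1)$. Lemmas 3.3.2 and 4.1.1, applied to a point of height $h_0$, give
$$w(T^*)\le2MA_1(h_0+1)\le4MA_1h_0.$$
Every $T(P_i)$ is contained in $T^*$. Hence (4.3.2) gives
$$kh_0\le A\,w(T^*)+C\le(k-1)h_0+C.$$
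Thus $h_0\le C$, a contradiction.

This proves the claim, and therefore $\#X(d,S)\ll1+e^{\epsilon|S|/2}\,\Theta\ll e^{\epsilon|S|}$. ∎

# 5. Counting curves and abelian varieties

We count twist classes in Section 5.1 and rational isomorphism classes in Section 5.2. This two-stage count is the one Molnar [Mol] uses for elliptic curves with a cyclic isogeny, ordered by height.

## 5.1. Estimates for twist classes

*Proof of Theorem 1.2.1.* Let $\mathcal X$ be the fine moduli scheme over $\mathbb Z[\zeta_3,1/3]$ of principally polarized abelian schemes of dimension $g$ with symplectic level $3$ structure. Its geometric generic fibre $X$ is the quotient of the Siegel half space by the neat group $\Gamma(3)\subset\operatorname{Sp}_{2g}(\mathbb Z)$.

Let $\mathcal A$ be a principally polarized abelian variety over a $(d,S)$-admissible field $F$, with good reduction outside $S$. Put
$$S'=S\cup\{3\},\qquad d'=d\cdot\#\operatorname{GL}_{2g}(\mathbb F_3).$$
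The field $F'=F(\mathcal A[3])$ contains $\zeta_3$ and is $(d',S')$-admissible. Choose a symplectic level $3$ structure over $F'$. The variety, its polarization and its level structure all extend over $\mathcal O_{F'}[1/S']$, so they define a point of $X(d',S')$.

Distinct twist classes give distinct points. Hence $A_g(d,S)\le\#X(d',S')$, and Theorem 1.2.3 applies.

The Jacobian of a curve has good reduction wherever the curve does. By Torelli's theorem, $M_g(d,S)\le A_g(d,S)$. ∎

*Proof of Corollary 1.2.2.* Take $d=[K:\mathbb Q]$, and let $S$ consist of the primes below $\Sigma$ together with those that ramify in $K$. Then $|S|\le|\Sigma|+O_K(1)$. ∎

**Remark 5.1.1.** For curves with no nontrivial geometric automorphisms, twist classes and $K$-isomorphism classes coincide. In general one does not expect a uniform bound for $K$-isomorphism classes. The Weil restrictions of a fixed elliptic curve from cubic fields of discriminant $-p$ are twists of its cube, with one additional bad prime. The Cohen–Lenstra heuristics predict that the number of such fields is unbounded as $p$ varies.

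## 5.2. Estimates for rational isomorphism classes

*Proof of Theorem 1.2.4.* Let $s=|S|$. We treat three types of $j$-invariant separately.

The curves with $j=0$ are $y^2=x^3+b$, with $b\in\mathbb Q^\times/\mathbb Q^{\times6}$. Such a curve has good reduction at $p\ge5$ exactly when $6\mid\operatorname{ord}_p(b)$. These contribute $2\cdot6^s$ to $E(S)$.

The curves with $j=1728$ are $y^2=x^3+bx$, with $b\in\mathbb Q^\times/\mathbb Q^{\times4}$. In the same way, these contribute $2\cdot4^s$.

For any other $j$, the twist class consists of the quadratic twists of one curve by squarefree integers, and these twists are pairwise nonisomorphic. Suppose that the curve has good reduction outside $S$. Its twist by $b$ then has good reduction outside $S$ exactly when every prime factor of $b$ lies in $S$. So each twist class that occurs contributes $2^{s+1}$.

At most $A_1(1,S)$ twist classes occur, where $A_1(1,S)$ is the count of Section 1.1 with $g=d=1$. Therefore
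$$0\le E(S)-2\cdot6^s-2\cdot4^s\le2^{s+1}A_1(1,S),$$
and Theorem 1.2.1 gives the asymptotic.

For curves of conductor $N$, take $S$ to be the set of prime divisors of $6N$. Then $s\le\omega(N)+2$, so there are $O(6^{\omega(N)})$ such curves. ∎
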